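\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Vext}{\mathcal V_{\mathrm{ext}}}
\newcommand{\Vu}{\mathcal V_{\mathrm u}}
\newcommand{\Vd}{\mathcal V_{\mathrm d}}

\title[Intermittent damping on networks]{Observability of difference equations from short time intervals with applications to intermittent damping on networks}
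\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study waves on a network whose exterior vertices carry time-dependent dampers that may be switched off most of the time. We write the undamped dynamics as a conservative difference equation. We then show that observation on a long time interval can be replaced by observation on any relatively dense family of arbitrarily short intervals precisely when the spectrum contains no infinite arithmetic progression. Our main result follows. If the network has no such progression, then a bounded, uniformly Riemann integrable class of dampings is exponentially stabilizing if and only if the network is a tree and the sum of the dampings at any two exterior vertices is persistently exciting. If it has one, this criterion fails. Trees with rationally independent lengths, other than paths, have no such progression. A version of the result that allows some dampers to be permanently active contains the theorem of Chitour, Mazanti and Sigalotti on arbitrary switching, for all lengths.
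\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exponential stabilization of a network of strings by constant dampers is governed by the topology of the network \cite{Schmidt,DZ}. For distributed damping this takes the form of a geometric control condition on graphs \cite{ADJL}. Chitour, Mazanti and Sigalotti \cite{CMS} treated time-dependent dampers
\[
\partial_t u(t,q)=-\eta_q(t)\,\partial_n u(t,q)
\]
at the exterior vertices $q$, where $\eta=(\eta_q)$ switches arbitrarily in a bounded set and at least one end is fixed ($\eta_q\equiv0$). By their main theorem \cite[Theorem 5.16]{CMS}, exponential stability is then equivalent to the following: the network is a tree, exactly one end is fixed, and all the other $\eta_q$ are bounded away from zero. In the stable case, therefore, no damper is ever switched off, and the lengths of the edges play no role.

In this paper we extend that characterization to dampers which do switch off. The lower bound on the damping is replaced by a condition of persistent excitation: there exist $T,\mu>0$ such that, for every admissible $\eta$,
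\begin{equation}\label{PE}\tag{PE}
\int_t^{t+T}\bigl(\eta_q(s)+\eta_{q'}(s)\bigr)\,ds\ge\mu
\qquad\text{for all } t\in\R \text{ and all exterior vertices } q\ne q'.
\end{equation}
Call a network \emph{resonant} if the eigenfrequencies of the undamped problem contain an infinite arithmetic progression. Our main result, Theorem~\ref{Main}, is a dichotomy.
\begin{itemize}
\item On a non-resonant network, a bounded class of dampings with mild regularity is exponentially stabilizing if and only if the network is a tree and \eqref{PE} holds. A dwell time, locally uniformly bounded variation, or equicontinuity is enough regularity.
\item On a resonant network, there is a periodic on-off damping, active for a proportion of time as close to $1$ as one wishes, under which some nonzero solution loses no energy.
\end{itemize}
A tree with rationally independent lengths is non-resonant unless it is a path (Proposition~\ref{Generic}). For example, take the star with lengths $1,\sqrt2,\sqrt3$ and one fixed end. Its energy decays exponentially as soon as each of the other two ends is damped during one interval of length $\tau$ in each period $T$. The ratio $\tau/T$ may be arbitrarily small, and the two dampers need never act together.

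Theorem~\ref{Main} also allows a set of permanently active dampers, for which no regularity is required. Only the eigenfunctions invisible to those dampers then count in the definition of resonance. In this form it contains \cite[Theorem 5.16]{CMS} for all lengths (Remark~\ref{Recover}).

Several earlier works concern time-dependent damping. On a single string, which is resonant, rays can avoid an on-off boundary damper forever \cite{MV}. Hante, Sigalotti and Tucsnak \cite{HST} showed that persistent excitation does not imply stability in infinite dimension, and reduced exponential stability to a weighted observability inequality. On manifolds, such questions are governed by a time-dependent geometric control condition \cite{LLTT,Kleinhenz}. On networks, Gugat and Sigalotti \cite{GS} gave sufficient conditions for stars in which one damper at a time may fail, and Baratchart, Fueyo, Lebeau and Pomet \cite{BFLP} proved stability of time-varying networks under a dissipativity assumption that is uniform in time.

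The result closest in spirit to ours is \cite{CMS2}, where an irrational ratio of lengths gives exponential stability of transport on a network of circles under persistently exciting distributed damping. The coupling matrix there is an $\ell^1$-contraction with nonzero entries and, as its authors point out, the result does not apply directly to strings. For strings the coupling is orthogonal. It is then not enough to know that some ray meets an active damper, since the amplitudes carried by different rays may cancel. To our knowledge, no necessary and sufficient condition was available for intermittent dampers on trees.

The core of the paper is an observability inequality for conservative difference equations (Theorem~\ref{Obs}). The indicator function of the observation set has only boundedly many large Fourier coefficients, and these couple eigenfrequencies with prescribed differences. If there is no arithmetic progression, the coupled eigenfrequencies lie on an algebraic set of codimension two. Counting dimensions then gives a difference operator, with arbitrarily small delays, that removes them. Because its delays are small, this operator also propagates smallness from one short interval to a long one.

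Some ingredients come from elsewhere. The separation of large and small Fourier coefficients, and the use of small translations, are inspired by the theory of lacunary series on sets of positive measure \cite{Zygmund,Nazarov}. Removing frequencies by combining translates is an idea of Haraux \cite{HarauxLac}. Arithmetic progressions in the spectra of metric graphs were studied through multivariate polynomials by Kurasov and Sarnak, see \cite{KS} and the work announced there. Our proof is by compactness and gives no explicit decay rate. We also do not decide which individual dampings stabilize a resonant tree.

Section~\ref{SecNot} fixes the notations. Section~\ref{SecDiff} proves the observability inequality and its converse. Section~\ref{SecTr} derives a stability criterion for transport systems with unitary coupling. Networks of strings, and the main result, are the subject of Section~\ref{SecWave}.

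\section{Notations and definitions}\label{SecNot}

We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$, $\R_+=[0,\infty)$, $\R_+^*=(0,\infty)$ and $\llbracket a,b\rrbracket=[a,b]\cap\Z$. The Euclidean norm is $\abs\cdot$, the canonical basis is $(e_j)$, and $L_{\min},L_{\max}$ are the extreme components of a vector $L$. The Fourier transform is $\widehat\chi(s)=\int\chi(t)e^{ist}\,dt$. An \emph{infinite arithmetic progression} is a set $\lambda_0+s\N$ with $\lambda_0\in\R$ and $s>0$. Following \cite{CMS}, for $\Lambda\in(\R_+^*)^d$ we set
\[
V_+(\Lambda)=\{L\in(\R_+^*)^d \mid L\cdot m=0 \text{ whenever } m\in\Z^d \text{ and } \Lambda\cdot m=0\}.
\]
This is all of $(\R_+^*)^d$ when the components of $\Lambda$ are rationally independent.

\begin{definition}
A \emph{class of dampings} is a nonempty, bounded, translation-invariant set $\mathcal D$ of functions $\eta=(\eta_j)\in L^\infty(\R,\R_+^d)$. The class is \emph{permanent} at the index $j$ if there is $\underline\eta>0$ such that $\eta_j\ge\underline\eta$ almost everywhere for all $\eta\in\mathcal D$. It is \emph{regular} at $j$ if
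\[
\lim_{n\to\infty}\ \sup_{\eta\in\mathcal D}\ \frac1n\sum_{k=0}^{n-1}\ \osc_{(k/n,(k+1)/n)}\eta_j=0,
\]
where $\osc$ denotes the essential oscillation. A function $\eta_j$ is \emph{$(\tau,\underline\eta)$-active} on an interval $I$ if $\eta_j\ge\underline\eta$ almost everywhere on some subinterval of $I$ of length $\tau$.
\end{definition}

Regularity means uniform Riemann integrability. It holds if the functions $\eta_j$ are equicontinuous, or if their variation on unit intervals is uniformly bounded. In particular it holds for piecewise constant signals with a given dwell time or average dwell time. A single signal is identified with the class of its translates.

\section{Difference equations}\label{SecDiff}

Fix a unitary $d\times d$ matrix $S$. For $L\in(\R_+^*)^d$, let $\mathcal W(L)$ be the space of solutions $w\in L^2_{\mathrm{loc}}(\R,\C^d)$ of
\begin{equation}\label{Diff}
w_j(t+L_j)=(Sw(t))_j,\qquad j\in\llbracket1,d\rrbracket,\ t\in\R .
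\end{equation}

\subsection{Spectral representation of solutions}

Since $S$ is unitary, the quantity
\[
\norm w^2=\sum_{j=1}^d\int_t^{t+L_j}\abs{w_j}^2
\]
does not depend on $t$. Solving \eqref{Diff} forward and backward by steps shows that $w\mapsto(w_j|_{(0,L_j)})_j$ identifies $\mathcal W(L)$ with $\prod_jL^2(0,L_j)$. For every bounded interval $I$,
\begin{equation}\label{Energy}
\lfloor \abs I/L_{\max}\rfloor\norm w^2\le\int_I\abs w^2\le(1+\abs I/L_{\min})\norm w^2 .
\end{equation}

Let $H^L(\lambda)=\diag(e^{i\lambda L_j})_j-S$. For $J\subset\llbracket1,d\rrbracket$, let $H^L_J(\lambda)$ be the matrix obtained by appending to $H^L(\lambda)$ the rows $e_j^{\mathrm T}$, $j\in J$, and set
\[
\sigma_J(L)=\{\lambda\in\C\mid \ker H^L_J(\lambda)\ne\{0\}\},\qquad \sigma(L)=\sigma_\emptyset(L).
\]

\begin{lemma}\label{Spec}
The set $\sigma(L)$ is real. The number of its points in an interval of length one is bounded, uniformly for $L$ in compact subsets of $(\R_+^*)^d$. The finite sums $w=\sum_{\lambda\in\sigma(L)}\xi_\lambda e^{i\lambda t}$, with $\xi_\lambda\in\ker H^L(\lambda)$, are dense in $\mathcal W(L)$ and satisfy
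\begin{equation}\label{Parseval}
L_{\min}\sum_\lambda\abs{\xi_\lambda}^2\le\norm w^2\le L_{\max}\sum_\lambda\abs{\xi_\lambda}^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda\notin\R$, the numbers $\abs{e^{i\lambda L_j}}$ are all smaller than $1$ or all larger than $1$, so $H^L(\lambda)$ is invertible. For real $x$ we have $\abs{\det H^L(x+i)}\ge(1-e^{-L_{\min}})^d$, while $\abs{\det H^L(\lambda)}\le(1+e^{L_{\max}\abs{\operatorname{Im}\lambda}})^d$ on $\C$. Jensen's formula in the disc of center $x+i$ and radius $4$ bounds the number of zeros in $[x,x+1]$.

Translations form a strongly continuous unitary group on $\mathcal W(L)$. The domain of its generator consists of the $H^1_{\mathrm{loc}}$ solutions, so it is compactly embedded in $\mathcal W(L)$. Hence $\mathcal W(L)$ is the orthogonal sum of the eigenspaces $\{\xi e^{i\lambda t}\mid\xi\in\ker H^L(\lambda)\}$. Finally, $\norm{\xi e^{i\lambda t}}^2=\sum_jL_j\abs{\xi_j}^2$.
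\end{proof}

From now on we fix $\Lambda\in(\R_+^*)^d$ and two sets $J,J_0\subset\llbracket1,d\rrbracket$. The components in $J$ will be observed intermittently, and those in $J_0$ permanently. We consider two hypotheses.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} There is $\kappa>0$ such that $\abs{H^\Lambda_J(\lambda)\xi}\ge\kappa\abs\xi$ for all $\lambda\in\R$ and $\xi\in\C^d$.
\item\label{H2} The set $\sigma_{J_0}(\Lambda)$ contains no infinite arithmetic progression.
\end{enumerate}
The first is the usual Hautus condition, and it gives observability on long intervals by a standard cutoff argument.

\begin{lemma}\label{Hautus}
Assume \ref{H1}. There are $T_0,c_0>0$ such that, for all $L\in V_+(\Lambda)$ close enough to $\Lambda$, all $w\in\mathcal W(L)$ and all $t\in\R$,
\[
\sum_{j\in J}\int_t^{t+T_0}\abs{w_j}^2\ge c_0\norm w^2 .
\]
\end{lemma}

\begin{proof}
By Kronecker's theorem, for $L\in V_+(\Lambda)$ and $\lambda\in\R$ the point $(e^{i\lambda L_j})_j$ lies in the closure of $\{(e^{i\lambda'\Lambda_j})_j\mid\lambda'\in\R\}$. So \ref{H1} holds for $L$ with the same $\kappa$. We may take $t=0$. Let $\chi$ be $(3/T_0)$-Lipschitz with values in $[0,1]$, supported in $[0,T_0]$ and equal to $1$ on its middle third. Plancherel's theorem and \eqref{Diff} give
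\[
\kappa^2\int\chi^2\abs w^2\le\sum_{j=1}^d\int\abs{\chi(t+L_j)-\chi(t)}^2\abs{w_j(t+L_j)}^2dt+\sum_{j\in J}\int\chi^2\abs{w_j}^2 .
\]
By \eqref{Energy}, for large $T_0$ the left-hand side is at least $cT_0\norm w^2$ and the first sum is at most $CT_0^{-1}\norm w^2$. It remains to take $T_0$ large.
\end{proof}

\subsection{Exponential polynomials}

Let $\Gamma=\Lambda_1\Z+\dots+\Lambda_d\Z$, and let $\mathcal R$ be the ring of finite sums $P(\lambda)=\sum_{\gamma\in\Gamma}P_\gamma e^{i\gamma\lambda}$. The \emph{frequencies} of $P$ are the $\gamma$ such that $P_\gamma\ne0$. If $\ell_1,\dots,\ell_h$ is a basis of $\Gamma$ over $\Z$, then $\mathcal R$ is the ring of Laurent polynomials in the variables $x_k=e^{i\ell_k\lambda}$. It is a unique factorization domain whose units are the $ce^{i\gamma\lambda}$, $c\neq0$. For $s\in\R$, the map $(\theta_sP)(\lambda)=P(\lambda-s)$ is an automorphism of $\mathcal R$.

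We say that an ideal is \emph{without common factor} if no irreducible element of $\mathcal R$ divides all its elements.

\begin{lemma}\label{Thin}
Let $\mathcal K\subset\mathcal R$ be an ideal without common factor and let $\varepsilon>0$. Then $\mathcal K$ contains a nonzero element whose frequencies all lie in $[-\varepsilon,\varepsilon]$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak a=\mathcal K\cap\C[x_1,\dots,x_h]$ generates $\mathcal K$, and it contains a polynomial divisible by none of the $x_k$. Hence no irreducible polynomial divides all elements of $\mathfrak a$, and the zero set of $\mathfrak a$ in $\C^h$ contains no hypersurface. If $h=1$, this set is empty and $1\in\mathcal K$.

If $h\ge2$, the zero set has dimension at most $h-2$. The degree of the affine Hilbert polynomial of an ideal equals the dimension of its zero set \cite[Chapter 9]{CLO}. So the polynomials of degree at most $r$ span a space of dimension $O(r^{h-2})$ modulo $\mathfrak a$. On the other hand, there are at least $r^h/h!$ monomials of degree at most $r$, and their frequencies lie in an interval of length $O(r)$. At least $c\varepsilon r^{h-1}$ of them thus have their frequencies in a single interval of length $\varepsilon$. For large $r$, a nontrivial combination of these monomials belongs to $\mathfrak a$. We divide it by one of its monomials.
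\end{proof}

Let $\mathcal I\subset\mathcal R$ be the ideal generated by the $d\times d$ minors of $H^\Lambda_{J_0}$. Its set of common zeros in $\C$ is $\sigma_{J_0}(\Lambda)$.

\begin{lemma}\label{Exceptional}
Assume \ref{H2}. There is a finite set $F_0\subset\R\setminus\{0\}$ such that $\mathcal I+\theta_s\mathcal I$ is without common factor for every real $s\notin F_0\cup\{0\}$.
\end{lemma}

\begin{proof}
Since $\mathcal I$ contains $\det H^\Lambda\ne0$, its elements have finitely many common irreducible factors $P_1,\dots,P_r$, up to units. If $\mathcal I+\theta_s\mathcal I$ has a common factor, then $\theta_sP_k$ equals $P_l$ up to a unit, for some $k,l$. Suppose that the same pair $(k,l)$ occurs for two values $s>s'$. Then the zero set of $P_k$ in $\C$ is invariant under translation by $\pm(s-s')$. This set is nonempty, because an entire function of exponential type without zeros is a single exponential and $P_k$ is not a unit. It is also contained in $\sigma_{J_0}(\Lambda)\subset\R$, which contradicts \ref{H2}. So there are at most $r^2$ such values of $s$.
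\end{proof}

For $L\in V_+(\Lambda)$, the map $\gamma=\Lambda\cdot m\mapsto\gamma^L=L\cdot m$ is a well-defined homomorphism from $\Gamma$ to $\R$. For $P\in\mathcal R$ we set
\[
P^L(\lambda)=\sum_\gamma P_\gamma e^{i\gamma^L\lambda},\qquad P^L(D)w=\sum_\gamma P_\gamma\,w(\cdot+\gamma^L).
\]
The map $P\mapsto P^L$ is a ring homomorphism sending the entries of $H^\Lambda$ to those of $H^L$. The operator $P^L(D)$ acts on $\mathcal W(L)$ with norm at most $\sum\abs{P_\gamma}$, and it multiplies $\xi e^{i\lambda t}$ by $P^L(\lambda)$. Equation \eqref{Diff} reads $H^L(D)w=0$.

\subsection{Observability from short time intervals}

\begin{theorem}\label{Obs}
Assume \ref{H1} and \ref{H2}, and let $0<\tau\le T$. There exist $n\in\N^*$, $c>0$ and a neighborhood $\mathcal U$ of $\Lambda$ in $V_+(\Lambda)$ with the following property. For every $L\in\mathcal U$, every $w\in\mathcal W(L)$ and every family of intervals $I_{j,k}\subset[kT,(k+1)T]$ of length $\tau$,
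\begin{equation}\label{ObsIneq}
c\norm w^2\le\sum_{j\in J}\sum_{k=0}^{n-1}\int_{I_{j,k}}\abs{w_j}^2+\sum_{j\in J_0}\int_0^{nT}\abs{w_j}^2 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose not. Then there are $L^n\to\Lambda$ in $V_+(\Lambda)$, intervals $I^n_{j,k}$ with centers $t^n_{j,k}$, and $w^n\in\mathcal W(L^n)$ such that $\norm{w^n}=1$ and
\begin{equation}\label{Small}
\sum_{j\in J}\sum_{k=0}^{n-1}\int_{I^n_{j,k}}\abs{w^n_j}^2+\sum_{j\in J_0}\int_0^{nT}\abs{w^n_j}^2\longrightarrow0 .
\end{equation}
By Lemma~\ref{Spec} we may assume that $w^n=\sum_{\lambda\in\sigma(L^n)}\xi^n_\lambda e^{i\lambda t}$ is a finite sum. We write $\gamma_n$ and $P^{(n)}$ for $\gamma^{L^n}$ and $P^{L^n}$. Note that $\gamma_n\to\gamma$ for each $\gamma\in\Gamma$. Below, $n$ is large and no constant depends on $n$.

\smallskip
\emph{Step 1. For every $P\in\mathcal I$,}
\begin{equation}\label{Ideal}
\norm{P^{(n)}(D)w^n}\longrightarrow0 .
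\end{equation}
It suffices to treat $P=\det B$, where $B$ is a $d\times d$ submatrix of $H^\Lambda_{J_0}$. Each component of $B^{(n)}(D)w^n$ is either $0$ or some $w^n_j$ with $j\in J_0$. Apply the adjugate matrix of $B$, whose entries have nonnegative frequencies. It follows that each component of $P^{(n)}(D)w^n$ is a fixed combination of translates $w^n_j(\cdot+\gamma_n)$ with $j\in J_0$ and $0\le\gamma_n\le C$. By \eqref{Small}, $P^{(n)}(D)w^n$ tends to $0$ in $L^2(0,L^n_{\max})$. Since it belongs to $\mathcal W(L^n)$, \eqref{Energy} gives \eqref{Ideal}.

\smallskip
\emph{Step 2. The large Fourier coefficients of the observation set.}
Let $F_0$ be given by Lemma~\ref{Exceptional}. Choose $\psi_0\in C_c^\infty((-\tau/4,\tau/4))$ with integral $1$, and put $\psi=\prod_{s\in F_0}\bigl(1+\frac1{is}\frac{d}{dt}\bigr)\psi_0$. Then $\widehat\psi(0)=1$ and $\widehat\psi=0$ on $F_0$. For $j\in J$, define
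\[
\chi^n_j=\frac1n\sum_{k=0}^{n-1}\psi(\cdot-t^n_{j,k})-\frac1{nT}\,\psi*\mathbf 1_{[0,nT]},
\qquad
\varphi_n(s)=\max_{j\in J}\abs{\widehat{\chi^n_j}(s)} .
\]
We have
\[
\widehat{\chi^n_j}(s)=\frac{\widehat\psi(s)}{nT}\sum_{k=0}^{n-1}\int_{kT}^{(k+1)T}\bigl(e^{ist^n_{j,k}}-e^{ist}\bigr)dt,
\]
and therefore
\[
\varphi_n(s)\le\beta(s):=\abs{\widehat\psi(s)}\min(2,T\abs s)\le\frac{C}{1+s^2}.
\]
The function $\beta$ is continuous and even a priori independent of $n$, and it vanishes on $F_0\cup\{0\}$.

For $0<\varepsilon<1$ one has $\sum_{k\in\N}\min(\varepsilon,C/(1+k^2))=O(\sqrt\varepsilon)$. By Lemma~\ref{Spec} and Schur's test, there is thus a constant $C_1$, independent of $\varepsilon$, such that every finite sum $g=\sum\zeta_\lambda e^{i\lambda t}\in\mathcal W(L^n)$ satisfies
\begin{equation}\label{Schur}
\sum_{\lambda,\lambda'}\min\bigl(\varepsilon,\beta(\lambda-\lambda')\bigr)\abs{\zeta_\lambda}\abs{\zeta_{\lambda'}}\le C_1\sqrt\varepsilon\,\norm g^2 .
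\end{equation}
We now fix $\varepsilon$ such that $C_1\sqrt\varepsilon\le c_0/(4T_0)$, where $c_0,T_0$ are given by Lemma~\ref{Hautus}.

The function $\chi^n_j$ is bounded by $C/n$ and supported in $[-T,(n+1)T]$. Hence $\int|\widehat{\chi^n_j}|^2\le C/n$, and $\widehat{\chi^n_j}$ is $Cn$-Lipschitz. Around any point where $|\widehat{\chi^n_j}|>\varepsilon$, we have $|\widehat{\chi^n_j}|>\varepsilon/2$ on an interval of length $c\varepsilon/n$. So a $(1/n)$-separated subset of $\{\varphi_n>\varepsilon\}$ has a number of points bounded independently of $n$. Choose a maximal such subset for each $n$. These subsets lie in the compact set $\{\beta\ge\varepsilon\}$, which does not meet $F_0\cup\{0\}$, and they converge along a subsequence. Along this subsequence, we obtain a finite (possibly empty) set $F\subset\R\setminus(F_0\cup\{0\})$ and numbers $\rho_n\to0$ such that
\begin{equation}\label{Split}
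\varphi_n(s)\le\min(\varepsilon,\beta(s))\qquad\text{whenever }\operatorname{dist}(s,F)>\rho_n .
\end{equation}

\smallskip
\emph{Step 3. A filter with small delays.}
For each $s\in F$, Lemmas~\ref{Thin} and~\ref{Exceptional} give a nonzero element of $\mathcal I+\theta_s\mathcal I$ with frequencies of modulus at most $\tau/(8\,\#F)$. Let $\Phi$ be the product of these elements, with $\Phi=1$ if $F=\emptyset$. Then $\Phi\ne0$, and $\Phi\in\mathcal I+\theta_s\mathcal I$ for every $s\in F$. For large $n$, every frequency $\gamma$ of $\Phi$ satisfies $\abs{\gamma_n}\le\tau/4$. Set
\[
g^n=\Phi^{(n)}(D)w^n=\sum_\lambda\zeta^n_\lambda e^{i\lambda t},\qquad\zeta^n_\lambda=\Phi^{(n)}(\lambda)\xi^n_\lambda .
\]
The norms $\norm{g^n}$ are bounded. We claim that, for each $s\in F$,
\begin{equation}\label{Resonant}
\sum_{\abs{\lambda-\lambda'-s}\le\rho_n}\abs{\zeta^n_\lambda}\abs{\zeta^n_{\lambda'}}\longrightarrow0 .
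\end{equation}
Write $\Phi=P+\theta_sQ$ with $P,Q\in\mathcal I$. Uniformly over the pairs $(\lambda,\lambda')$ in the sum,
\[
\abs{(\theta_sQ)^{(n)}(\lambda)-Q^{(n)}(\lambda')}\le\sum_\gamma\abs{Q_\gamma}\abs{\gamma_n(\lambda-\lambda')-\gamma s}=o(1).
\]
Since $\Phi^{(n)}$ is uniformly bounded on $\R$, it follows that
\[
\abs{\zeta^n_\lambda}\abs{\zeta^n_{\lambda'}}\le C\Bigl(\abs{P^{(n)}(\lambda)\xi^n_\lambda}\abs{\xi^n_{\lambda'}}+\abs{\xi^n_\lambda}\abs{Q^{(n)}(\lambda')\xi^n_{\lambda'}}+o(1)\abs{\xi^n_\lambda}\abs{\xi^n_{\lambda'}}\Bigr).
\]
By Lemma~\ref{Spec}, each $\lambda$ is paired with boundedly many $\lambda'$, and conversely. By the Cauchy--Schwarz inequality and \eqref{Parseval}, the sum in \eqref{Resonant} is at most
\[
C\bigl(\norm{P^{(n)}(D)w^n}+\norm{Q^{(n)}(D)w^n}+o(1)\bigr).
\]
Step 1 now gives \eqref{Resonant}.

\smallskip
\emph{Step 4. The filtered solution tends to zero.}
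Expanding the square and using \eqref{Schur}, \eqref{Split} and \eqref{Resonant}, we get
\begin{equation}\label{Upper}
\Bigl|\sum_{j\in J}\int\chi^n_j\abs{g^n_j}^2\Bigr|\le\sum_{\lambda,\lambda'}\varphi_n(\lambda-\lambda')\abs{\zeta^n_\lambda}\abs{\zeta^n_{\lambda'}}\le\frac{c_0}{4T_0}\norm{g^n}^2+o(1).
\end{equation}
We also evaluate the left-hand side directly. On the support of $\psi(\cdot-t^n_{j,k})$, the function $g^n_j$ is a fixed combination of values of $w^n_j$ at points of $I^n_{j,k}$. By \eqref{Small}, the first term of $\chi^n_j$ thus contributes $o(1)$. The function $\psi*\mathbf 1_{[0,nT]}$ is bounded and equals $\mathbf 1_{[0,nT]}$ outside the $\tau/4$-neighborhood of $\{0,nT\}$. By \eqref{Energy} and Lemma~\ref{Hautus},
\[
\Bigl|\sum_{j\in J}\int\chi^n_j\abs{g^n_j}^2\Bigr|=\frac1{nT}\sum_{j\in J}\int_0^{nT}\abs{g^n_j}^2+o(1)\ge\frac{c_0}{2T_0}\norm{g^n}^2+o(1).
\]
Comparing with \eqref{Upper}, we conclude that $\norm{g^n}\to0$.

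\smallskip
\emph{Step 5. Propagation of smallness.}
Let $\gamma^*$ be the largest frequency of $\Phi$. There is $\delta\in(0,\tau)$ such that, for large $n$, every other frequency $\gamma$ of $\Phi$ satisfies $\delta\le\gamma^*_n-\gamma_n\le\tau$. The identity
\[
\Phi_{\gamma^*}w^n_j(t)=g^n_j(t-\gamma^*_n)-\sum_{\gamma\ne\gamma^*}\Phi_\gamma\,w^n_j\bigl(t-(\gamma_n^*-\gamma_n)\bigr),
\]
used for $t\in(y,y+\delta)$, shows that whenever $y-x\ge\tau$,
\[
\norm{w^n_j}_{L^2(x,y+\delta)}\le C\bigl(\norm{w^n_j}_{L^2(x,y)}+\norm{g^n}\bigr).
\]
For $j\in J$, start from the interval $I^n_{j,0}\subset[0,T]$ and apply this inequality $\lceil(T+T_0)/\delta\rceil$ times. By \eqref{Small} and Step 4, $w^n_j\to0$ in $L^2(T,T+T_0)$ for every $j\in J$. This contradicts Lemma~\ref{Hautus}, since $\norm{w^n}=1$.
\end{proof}

The next result shows that \ref{H2} is necessary.

\begin{proposition}\label{Counter}
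Suppose that $\lambda_0+s\N\subset\sigma_{J_0}(\Lambda)$ with $s>0$. Let $\ell=2\pi/s$ and $0<\varepsilon<1$. There exist a smooth nonzero $w\in\mathcal W(\Lambda)$ and an open $\ell$-periodic set $E$, made of finitely many intervals per period, such that $\abs{E\cap[0,\ell]}\ge(1-\varepsilon)\ell$, $w=0$ on $E$, and $w_j\equiv0$ for $j\in J_0$.
\end{proposition}

\begin{proof}
Put $\lambda_k=\lambda_0+ks$. For $P\in\mathcal R$, the sequence $(P(\lambda_k))_k$ is a finite combination of geometric sequences. By Vandermonde's determinant, it vanishes on $\Z$ if it vanishes on $\N$. Hence the maximal rank $r$ of $H^\Lambda_{J_0}(\lambda_k)$, $k\in\Z$, is less than $d$. After renumbering, we may assume that it is attained at $k=0$.

Take an $r\times r$ submatrix that is invertible at $\lambda_0$ and add one further column to it. Let $X\in\mathcal R^d$ consist of the signed $r\times r$ minors of this $r\times(r+1)$ matrix, completed by zeros (take $X=e_1$ if $r=0$). Every entry of $H^\Lambda_{J_0}X$ is zero or, up to sign, a minor of order $r+1$. Thus $H^\Lambda_{J_0}(\lambda_k)X(\lambda_k)=0$ for all $k\in\Z$, and $X(\lambda_0)\ne0$.

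Let $\phi(t)=\sum_k\phi_ke^{ikst}$ be smooth, nonnegative, nonzero and supported in $\ell\Z+[-\delta,\delta]$. Set
\[
w=X(D)\bigl(e^{i\lambda_0t}\phi\bigr)=\sum_{k\in\Z}\phi_kX(\lambda_k)e^{i\lambda_kt}.
\]
Then $H^\Lambda_{J_0}(D)w=0$, and $w\ne0$ because $\phi_0>0$. The support of $w$ lies in a union of translates of $\ell\Z+[-\delta,\delta]$, whose number is finite and independent of $\delta$. We take $\delta$ small and let $E$ be the complement of this union.
\end{proof}

\section{Transport system}\label{SecTr}

For $\eta\in L^\infty(\R,\R_+^d)$, set $r_j=\frac{1-\eta_j}{1+\eta_j}$ and $R=\diag(r_j)_j$, and consider
\begin{equation}\label{Transport}
\left\{
\begin{aligned}
&\partial_tf_j+\partial_xf_j=0,&& t\ge0,\ x\in(0,L_j),\ j\in\llbracket1,d\rrbracket,\\
&(f_j(t,0))_j=SR(t)\,(f_j(t,L_j))_j,&& t\ge0 .
\end{aligned}
\right.
\end{equation}
The state space is $\mathsf X_p=\prod_jL^p(0,L_j)$, $p\in[1,\infty]$, with the $L^p$ norm of the disjoint union of the intervals. Given a class $\mathcal D$, we call \eqref{Transport} \emph{exponentially stable} in $\mathsf X_p$ if there are $K,\nu>0$ such that all solutions, for all $\eta\in\mathcal D$, satisfy
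\begin{equation}\label{Decay}
\norm{f(t)}_p\le Ke^{-\nu t}\norm{f(0)}_p,\qquad t\ge0 .
\end{equation}

\subsection{Equivalent difference equation}

Solutions are understood along characteristics, as in \cite[Section 4]{CMS}. That is, $f_j(t,x)=v_j(t+L_j-x)$, where $v$ is determined on the intervals $(0,L_j)$ by $f(0)$, and afterwards by
\begin{equation}\label{DampedDiff}
v_j(t+L_j)=(SR(t)v(t))_j,\qquad t\ge0 .
\end{equation}
For $\eta=0$ this is \eqref{Diff}. The following lemma is a form of \cite[Theorem 4.10]{CMS}. We recall the argument in order to keep track of the constants.

\begin{lemma}\label{Lp}
Suppose that \eqref{Decay} holds for one $p\in[1,\infty]$ and all initial conditions whose components have zero mean. Then it holds for all $p$ and all initial conditions, with constants $K'$ and $\nu/2$, where $K'$ depends only on $K,\nu,d,L_{\min},L_{\max}$.
\end{lemma}

\begin{proof}
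Fix $t$ and $\eta$, and let $G=\{L\cdot m\mid m\in\N^d\}\cap[0,t+L_{\max}]$, so that $\#G\le C(1+t)^d$. Following characteristics back to time $0$ gives
\[
f_i(t,x)=\sum_{j=1}^d\sum_{\gamma\in G}k_{ij\gamma}(x)\,f_j(0,x-t+\gamma),
\]
where $k_{ij\gamma}$ is bounded, measurable, and zero unless $x-t+\gamma\in(0,L_j)$.

Suppose that $\abs{k_{ij\gamma}}>b>0$ on a set $A$ of positive measure. We may assume that the diameter of $A$ is smaller than the gaps of $G$. Choose $f(0)$ with only its $j$-th component nonzero, this component being supported in $A-t+\gamma$, equal to $\pm1$ there, and of zero mean. For $x\in A$, only one term of the sum survives, so $\abs{f_i(t,x)}>b$. Hence $b\le Ke^{-\nu t}$. Each of the $d^2\,\#G$ terms therefore defines an operator of norm at most $Ke^{-\nu t}$ in every $\mathsf X_p$.
\end{proof}

\subsection{Stability of solutions}

The reduction of stability to observability of the undamped system goes back to Haraux \cite{Haraux}, see also \cite{AT,HST}. In our setting it reads as follows.

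\begin{proposition}\label{Equiv}
System \eqref{Transport} is exponentially stable in $\mathsf X_2$ for a class $\mathcal D$ if and only if there are $T_*,c>0$ such that
\begin{equation}\label{Weighted}
\sum_{j=1}^d\int_0^{T_*}\eta_j\abs{w_j}^2\ge c\norm w^2\qquad\text{for all }\eta\in\mathcal D,\ w\in\mathcal W(L).
\end{equation}
If \eqref{Weighted} holds with the same constants for all $L$ in a relatively compact subset of $(\R_+^*)^d$, then so does \eqref{Decay}.
\end{proposition}

\begin{proof}
By \eqref{DampedDiff},
\[
\norm{f(0)}_2^2-\norm{f(T_*)}_2^2=\sum_j\int_0^{T_*}(1-r_j^2)\abs{v_j}^2 .
\]
Since $\mathcal D$ is bounded, $1-r_j^2$ and $1-r_j$ are both comparable to $\eta_j$. Let $w\in\mathcal W(L)$ have the same initial condition as $v$, so that $\norm w=\norm{f(0)}_2$, and let $z=v-w$. Then $z_j=0$ on $(0,L_j)$, and $z_j(t+L_j)$ is the $j$-th component of
\[
Sz+S(R-\Id)v=SRz+S(R-\Id)w
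\]
evaluated at $t$. Both $S$ and $SR(t)$ are contractions. Advancing by steps of length $L_{\min}$, we obtain, with norms in $L^2(0,T_*)$,
\[
\norm z_{L^2}\le C\min\bigl(\norm{(R-\Id)v}_{L^2},\norm{(R-\Id)w}_{L^2}\bigr).
\]
Hence $\sum_j\int_0^{T_*}\eta_j\abs{v_j}^2$ and $\sum_j\int_0^{T_*}\eta_j\abs{w_j}^2$ are comparable, with constants depending only on $T_*$, $L_{\min}$ and the bound on $\mathcal D$. So \eqref{Weighted} says that a fixed fraction of the energy is lost on $[0,T_*]$. As the energy is nonincreasing and $\mathcal D$ is translation-invariant, this holds for some $T_*$ if and only if \eqref{Decay} holds.
\end{proof}

We obtain a criterion that is valid for any unitary coupling.

\begin{theorem}\label{TransportThm}
Let $L=\Lambda$, $J_0\subset J$ and $p\in[1,\infty]$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item System \eqref{Transport} is exponentially stable in $\mathsf X_p$ for every class $\mathcal D$ with the following properties: $\mathcal D$ is permanent at the indices of $J_0$ and, for some $T,\tau,\underline\eta>0$, all $\eta_j$ with $\eta\in\mathcal D$ and $j\in J$ are $(\tau,\underline\eta)$-active on every interval of length $T$.
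\item Hypotheses \ref{H1} and \ref{H2} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{Lp} we may take $p=2$. Theorem~\ref{Obs} and Proposition~\ref{Equiv} show that (ii) implies (i).

Assume (i). If \ref{H2} failed, the solution $w$ of Proposition~\ref{Counter} would violate \eqref{Weighted} for the damping equal to $1$ on the indices of $J_0$ and to $\mathbf 1_E$ on the others. To prove \ref{H1}, use \eqref{Weighted} for the constant damping equal to $1$ on $J$ and to $0$ elsewhere. Given $\lambda\in\R$ and $\xi\in\C^d$, take $w\in\mathcal W(\Lambda)$ such that $w_j=\xi_je^{i\lambda t}$ on $(0,\Lambda_j)$. Advancing by steps gives $\norm{w-\xi e^{i\lambda t}}_{L^2(0,T_*)}\le C\abs{H^\Lambda(\lambda)\xi}$. Then \eqref{Weighted} yields $\abs\xi\le C\abs{H^\Lambda_J(\lambda)\xi}$.
\end{proof}

\section{Wave propagation on networks}\label{SecWave}

A \emph{network} $(\mathcal G,L)$ is a finite connected simple graph $\mathcal G$ with $N\ge1$ edges, together with edge lengths $L\in(\R_+^*)^N$. The degree of a vertex $q$ is $n_q$. The vertex is \emph{exterior} if $n_q=1$ and \emph{interior} otherwise. The set of exterior vertices is split as $\Vext=\Vd\sqcup\Vu$ into damped and undamped vertices. We allow $\Vu$ to be empty, a case not covered in \cite{CMS}. With $\partial_n$ denoting the outward derivative along an edge, we consider
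\begin{equation}\label{Wave}
\left\{
\begin{aligned}
&\partial_t^2u=\partial_x^2u&&\text{on each edge},\\
&u\text{ is continuous and }\textstyle\sum\partial_nu=0&&\text{at each interior vertex},\\
&\partial_tu(t,q)=-\eta_q(t)\,\partial_nu(t,q)&&\text{for }q\in\Vd,\\
&u(t,q)=0&&\text{for }q\in\Vu .
\end{aligned}
\right.
\end{equation}
Classes of dampings are now indexed by $\Vext$, with the convention that $\eta_q\equiv0$ for $q\in\Vu$.

The state $(u,\partial_tu)$ lies in the space $\mathsf X^{\mathrm w}_p$ of pairs $(u,v)$ such that $v\in L^p$ and $u$ is continuous, edgewise $W^{1,p}$, and zero on $\Vu$. The norm is the $L^p$ norm of $(u',v)$. If $\Vu=\emptyset$, then $u$ is taken modulo constants. The \emph{energy} is the square of the norm for $p=2$. Exponential stability in $\mathsf X^{\mathrm w}_p$ is defined as in \eqref{Decay}, uniformly over the class $\mathcal D$.

\subsection{Equivalence with a system of transport equations}

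Each edge gives two \emph{arcs} $a,\bar a$ with opposite orientations and lengths $L_a=L_{\bar a}$. The arc $a$ leaves the vertex $\alpha(a)$ and arrives at $\omega(a)$. We index the components of Sections~\ref{SecDiff} and~\ref{SecTr} by the $d=2N$ arcs, and still write $L$ for the vector of their lengths. This is compatible with the relation $L\in V_+(\Lambda)$. An exterior vertex is identified with the arc arriving at it, and $\eta$ is extended by zero to the other arcs.

Let $u_a$ be the restriction of $u$ to $a$, parametrized from $\alpha(a)$, and set $f_a=\partial_tu_a-\partial_xu_a$. At the vertex $\alpha(a)$ we have $f_a(t,0)=\partial_tu+\partial_nu$ and $f_{\bar a}(t,L_a)=\partial_tu-\partial_nu$. Thus \eqref{Wave} becomes \eqref{Transport} with the orthogonal matrix $S$ defined by
\begin{equation}\label{Scattering}
(S\xi)_a=
\begin{cases}
\displaystyle\frac2{n_q}\sum_{\omega(b)=q}\xi_b-\xi_{\bar a}&\text{if }q=\alpha(a)\text{ is interior},\\[3mm]
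-\xi_{\bar a}&\text{if }\alpha(a)\text{ is exterior}.
\end{cases}
\end{equation}

Up to signs, this is the decomposition of \cite[Section 5.1]{CMS}. The integral $\int_0^{L_a}(f_{\bar a}-f_a)$ is twice the increment of $u$ along $a$. Hence $(u,v)\mapsto(v_a-u_a')_a$ is an isomorphism, with absolute constants, from $\mathsf X^{\mathrm w}_p$ onto a closed subspace $\mathsf Y_p\subset\mathsf X_p$. This subspace consists of the $f$ for which these integrals add up to zero along every cycle and along every path joining two vertices of $\Vu$.

The subspace $\mathsf Y_p$ is invariant under \eqref{Transport}. Indeed, $f_a(t,0)+f_{\bar a}(t,L_a)$ depends only on the vertex $\alpha(a)$ and vanishes on $\Vu$, so the time derivatives of the above sums telescope to zero. As in \cite{CMS}, solutions of \eqref{Wave} are defined through this isomorphism.

Since $\mathsf Y_p$ contains every $f$ whose components have zero mean, Lemma~\ref{Lp} and Proposition~\ref{Equiv} give the following.

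\begin{proposition}\label{WaveEquiv}
For any $p\in[1,\infty]$, system \eqref{Wave} is exponentially stable in $\mathsf X^{\mathrm w}_p$ for a class $\mathcal D$ if and only if there are $T_*,c>0$ such that
\begin{equation}\label{WaveObs}
\sum_{q\in\Vext}\int_0^{T_*}\eta_q\abs{w_q}^2\ge c\norm w^2\qquad\text{for all }\eta\in\mathcal D,\ w\in\mathcal W(L).
\end{equation}
If \eqref{WaveObs} is uniform for $L$ in a relatively compact subset of $(\R_+^*)^N$, the decay estimate is uniform in these $L$ and in $p$.
\end{proposition}

The next lemma is the spectral form of the classical observability of trees \cite{Schmidt,DZ}.

\begin{lemma}\label{Tree}
If $\mathcal G$ is a tree and $J\subset\Vext$ omits at most one exterior vertex, then \ref{H1} holds for all lengths. In particular, $\sigma_J(L)=\emptyset$.
\end{lemma}

\begin{proof}
Let $J\supset\Vext\setminus\{q_0\}$ with $q_0\in\Vext$. By compactness, it suffices to prove that $\xi=0$ whenever $\xi_q=0$ for $q\in J$ and $z_a\xi_a=(S\xi)_a$ for all $a$, with $\abs{z_a}=1$. Root the tree at $q_0$. We show, by induction from the leaves, that $\xi_a=\xi_{\bar a}=0$ for every arc $a$ pointing away from $q_0$.

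Let $q=\omega(a)$. If $q$ is exterior, then $\xi_a=0$ by assumption. Otherwise take an arc $b\ne\bar a$ leaving $q$. The induction hypothesis gives $0=(S\xi)_b=\frac2{n_q}\xi_a$. In both cases $\xi$ vanishes on all arcs arriving at $q$. Hence $(S\xi)_{\bar a}=0$, and $\xi_{\bar a}=0$.
\end{proof}

\subsection{Resonant networks}

An \emph{eigenfunction of frequency} $\lambda>0$ is a nonzero solution of $-\phi''=\lambda^2\phi$ on the edges which satisfies the conditions of \eqref{Wave} at the interior vertices and vanishes at all exterior vertices.

\begin{definition}
Let $\mathcal V_0\subset\Vext$. The network is \emph{$\mathcal V_0$-resonant} if there is an infinite arithmetic progression of positive numbers, each of which is the frequency of an eigenfunction $\phi$ with $\partial_n\phi=0$ on $\mathcal V_0$. It is \emph{resonant} if it is $\emptyset$-resonant.
\end{definition}

For $\lambda>0$, the formula
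\[
\phi_a(x)=\frac{\xi_ae^{i\lambda(L_a-x)}+\xi_{\bar a}e^{i\lambda x}}{2i\lambda}
\]
defines a bijection from $\ker H^L(\lambda)\setminus\{0\}$ onto the eigenfunctions of frequency $\lambda$, and $\xi_q=-\partial_n\phi(q)$ for $q\in\Vext$. Thus the network is $\mathcal V_0$-resonant exactly when \ref{H2} fails for $J_0=\mathcal V_0$.

A path is resonant for all lengths. A network is also $\mathcal V_0$-resonant if two exterior vertices outside $\mathcal V_0$ are joined by a path whose edge lengths are all multiples of some $\ell$. Indeed, the functions $\sin(2\pi kx/\ell)$ along that path, extended by zero, are eigenfunctions.

For rationally independent lengths, the absence of progressions belongs to the circle of results of Kurasov and Sarnak \cite{KS}. Here is a short proof for our setting, under a weaker assumption on the lengths.

\begin{proposition}\label{Generic}
Let $\mathcal G$ be a tree which is not a path. Suppose that $L\cdot m$ and $L\cdot m'$ are rationally independent whenever $m,m'\in\{-1,0,1\}^N$ are linearly independent. Then $(\mathcal G,L)$ is not resonant. This applies in particular when the lengths are rationally independent.
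\end{proposition}

\begin{proof}
Merging the two edges at a vertex of degree two changes neither the eigenfrequencies nor the validity of the assumption. So we may suppose that all interior vertices have degree at least three.

Let $Z=\diag(e^{-i\lambda L_a})_a$, and expand $\det(\Id-ZS)$ in principal minors of $S$. The minor indexed by a set $A$ of arcs vanishes unless $A$ is a disjoint union of closed walks. In a tree, a closed walk crosses each edge equally often in both directions, so $A$ then contains $\bar a$ whenever it contains $a$. Therefore
\[
\det(\Id-ZS)=\sum_{m\in\{0,1\}^N}c_me^{-2i\lambda L\cdot m},\qquad c_0=1 .
\]
If the edge $j$ has endpoints $q,q'$, then $c_{e_j}=-\varrho_q\varrho_{q'}$, where $\varrho_q=\frac2{n_q}-1$ at an interior vertex and $\varrho_q=-1$ at an exterior one. Every edge has an interior endpoint, so $0<\abs{c_{e_j}}<1$.

Suppose that the determinant vanishes on $\lambda_0+s\N$. Call $m,m'\in\{0,1\}^N$ equivalent if $sL\cdot(m-m')\in\pi\Z$. By Vandermonde's determinant, the sum of $c_me^{-2i\lambda_0L\cdot m}$ over each equivalence class is zero. In particular, the class of $0$ contains some $m_0\ne0$. By the assumption on $L$, any two distinct equivalent vectors differ by $\pm m_0$.

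Choose $j$ such that $(m_0)_j=1$. Since $c_{e_j}\ne0$, the class of $e_j$ has a second element, so one of $e_j\pm m_0$ lies in $\{0,1\}^N$. This forces $m_0=e_j$. The class of $0$ is then $\{0,e_j\}$, and $1+c_{e_j}e^{-2i\lambda_0L_j}=0$. This is impossible because $\abs{c_{e_j}}<1$.
\end{proof}

\subsection{Stability of solutions}

We first give a sufficient condition which requires no regularity of the dampings.

\begin{proposition}\label{Sufficient}
Let $\mathcal G$ be a tree and $\mathcal V_0\subset\Vd$, and suppose that $(\mathcal G,\Lambda)$ is not $\mathcal V_0$-resonant. Let $\mathcal D$ be permanent at the vertices of $\mathcal V_0$. Assume that there are $T\ge\tau>0$ and $\underline\eta>0$ such that, for every $\eta\in\mathcal D$ and every interval $I$ of length $T$, the function $\eta_q$ is $(\tau,\underline\eta)$-active on $I$ for all $q\in\Vext$ but at most one. The exceptional vertex may depend on $\eta$ and $I$.

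Then \eqref{Wave} is exponentially stable in $\mathsf X^{\mathrm w}_p$, uniformly for $p\in[1,\infty]$ and for $L$ in a neighborhood of $\Lambda$ in $V_+(\Lambda)$.
\end{proposition}

\begin{proof}
Decreasing $\underline\eta$, we may assume that $\eta_q\ge\underline\eta$ for $q\in\mathcal V_0$. By Lemma~\ref{Tree}, Theorem~\ref{Obs} applies with $J_0=\mathcal V_0$ and $J=\Vext\setminus\{q_0\}$, for each $q_0\in\Vext$. Let $n_1$ be the largest of the resulting integers, and put $T_1=n_1T$. Apply Theorem~\ref{Obs} once more, with $J=\Vext$ and with $T_1$ in place of $T$, to get an integer $n_2$. Let $c$ be the smallest of the constants obtained, and let $L$ belong to all the neighborhoods obtained.

Fix $\eta\in\mathcal D$, and cut $[0,n_2T_1]$ into $n_2$ blocks of length $T_1$. If every $\eta_q$ is $(\tau,\underline\eta)$-active on every block, we use the last of these inequalities. Otherwise, some $\eta_{q_0}$ is not active on some block, and hence on none of its $n_1$ subintervals of length $T$. All the other $\eta_q$ are then active on each of these subintervals. We use the inequality for $J=\Vext\setminus\{q_0\}$, translated to that block.

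In both cases \eqref{WaveObs} holds with $T_*=n_2T_1$ and constant $c\underline\eta/2$. Proposition~\ref{WaveEquiv} concludes the proof.
\end{proof}

We can now state the main result. We say that a class $\mathcal D$ satisfies \eqref{PE} if that condition holds with the same $T,\mu>0$ for all $\eta\in\mathcal D$.

\begin{theorem}\label{Main}
Let $(\mathcal G,\Lambda)$ be a network, $\mathcal V_0\subset\Vd$ and $p\in[1,\infty]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{Wave} is exponentially stable in $\mathsf X^{\mathrm w}_p$ for a class $\mathcal D$, then $\mathcal G$ is a tree and $\mathcal D$ satisfies \eqref{PE}.
\item Suppose that the network is not $\mathcal V_0$-resonant. Let $\mathcal D$ be permanent at the vertices of $\mathcal V_0$ and regular at the other exterior vertices. Then \eqref{Wave} is exponentially stable in $\mathsf X^{\mathrm w}_p$ if and only if $\mathcal G$ is a tree and $\mathcal D$ satisfies \eqref{PE}. In that case the decay estimate is uniform in $p$, and in the lengths $L$ in a neighborhood of $\Lambda$ in $V_+(\Lambda)$.
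\item Suppose that the network is $\mathcal V_0$-resonant, and let $0<\varepsilon<1$. There is a periodic set $E\subset\R$ of density at least $1-\varepsilon$, made of finitely many intervals per period, with the following property. If $\eta_q=1$ for $q\in\mathcal V_0$ and $\eta_q=\mathbf 1_E$ for $q\in\Vd\setminus\mathcal V_0$, then \eqref{Wave} has a solution with constant positive energy.
\end{enumerate}
Hence, on a tree with at most one undamped vertex, the criterion in \textup{(ii)} is valid for all the classes considered there if and only if the network is not $\mathcal V_0$-resonant.
\end{theorem}

\begin{proof}
(i) Let $a_1,\dots,a_k$ be the consecutive arcs of a cycle, or of a path joining two distinct exterior vertices $q,q'$. Put $\xi_{a_i}=1$ and $\xi_{\bar a_i}=-1$, and let $\xi$ vanish on the other arcs. At each interior vertex the values of $\xi$ on the arriving arcs add up to zero. So \eqref{Scattering} gives $(S\xi)_a=-\xi_{\bar a}=\xi_a$ for all $a$, and the constant function $w=\xi$ belongs to $\mathcal W(\Lambda)$. By Proposition~\ref{WaveEquiv}, it satisfies \eqref{WaveObs}.

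For a cycle, the left-hand side of \eqref{WaveObs} is zero, which is impossible. For a path, it equals $\int_0^{T_*}(\eta_q+\eta_{q'})$. Since $\mathcal D$ is translation-invariant, \eqref{PE} follows.

(ii) In view of (i), it suffices to check the assumption of Proposition~\ref{Sufficient} when \eqref{PE} holds. We may suppose that $T$ is an integer. Choose $n$ such that, for all $\eta\in\mathcal D$ and $q\notin\mathcal V_0$,
\[
\frac1n\sum_{k=0}^{n-1}\ \osc_{(k/n,(k+1)/n)}\eta_q\le\frac\mu{4T}.
\]
Let $I$ be an interval of length $T$. By \eqref{PE}, we have $\int_I\eta_q\ge\mu/2$ for all exterior vertices but at most one. If such a vertex $q$ is not in $\mathcal V_0$, cut $I$ into $nT$ equal intervals. The corresponding lower Darboux sum of $\eta_q$ is at least $\mu/4$, so $\eta_q\ge\mu/(4T)$ almost everywhere on one of these intervals. The vertices of $\mathcal V_0$ are always active. The assumption thus holds with $\tau=1/n$ and a suitable $\underline\eta$.

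(iii) Take $w$ and $E$ from Proposition~\ref{Counter} with $J_0=\mathcal V_0$, and set
\[
u_a(t,x)=w_a(t+\Lambda_a-x)+w_{\bar a}(t+x).
\]
Then $u_{\bar a}(t,x)=u_a(t,\Lambda_a-x)$, and $u$ solves the wave equation on each edge. By \eqref{Diff} and \eqref{Scattering}, it satisfies the conditions at the interior vertices and vanishes at every exterior vertex $q$, where $\partial_nu(t,q)=-2w_q'(t)$. Hence $\eta_q\partial_nu(\cdot,q)\equiv0$, and $u$ solves \eqref{Wave}. Its energy is a positive multiple of $\norm{w'}^2$. It is constant, and it is nonzero because $w\ne0$ and $w$ vanishes on an interval.

For the last assertion, note that when $\#\Vu\le1$ the translates of the damping in (iii) form a class that satisfies \eqref{PE} and the assumptions on $\mathcal D$ in (ii).
\end{proof}

\begin{corollary}
Let $\mathcal G$ be a tree which is not a path, and let $\mathcal D$ be regular at every exterior vertex. If $\mathcal D$ satisfies \eqref{PE}, then \eqref{Wave} is exponentially stable in every $\mathsf X^{\mathrm w}_p$ for all $L$ in an open subset of $(\R_+^*)^N$ of full measure, which contains all rationally independent vectors. If $\mathcal D$ does not satisfy \eqref{PE}, then \eqref{Wave} is exponentially stable for no $L$.
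\end{corollary}

\begin{proof}
Combine Proposition~\ref{Generic} with Theorem~\ref{Main} for $\mathcal V_0=\emptyset$, recalling that $V_+(\Lambda)=(\R_+^*)^N$ when $\Lambda$ is rationally independent.
\end{proof}

The open set in the corollary contains vectors with commensurable components. This does not conflict with Theorem~\ref{Main}(iii), where the damping is chosen after the lengths.

\begin{remark}\label{Recover}
Theorem~\ref{Main} contains \cite[Theorem 5.16]{CMS}. Let $\Vu\ne\emptyset$ and $\mathcal D=L^\infty(\R,\mathfrak D)$, where $\mathfrak D\subset\R_+^{\Vd}$ is nonempty and bounded. Testing \eqref{PE} on constant signals shows that it is equivalent to $\#\Vu=1$ and $\overline{\mathfrak D}\subset(\R_+^*)^{\Vd}$. So (i) gives the necessity in that theorem. For the sufficiency, apply (ii) with $\mathcal V_0=\Vd$. No regularity is then required, since $\eta_q\equiv0$ at the only remaining vertex, and by Lemma~\ref{Tree} the tree is not $\mathcal V_0$-resonant, whatever its lengths.
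\end{remark}

\begin{remark}
The regularity assumption in Theorem~\ref{Main}(ii) cannot be removed, even for a single periodic signal. Let $E$ be a periodic, closed, nowhere dense set of positive measure, and let $\eta_q=\mathbf 1_E$ for $q\in\Vd$. If $\#\Vu\le1$, then \eqref{PE} holds.

Fix $T_*$. There is a finite set $G$ such that, if the initial data of $w\in\mathcal W(L)$ are supported in an interval $I\subset(0,L_{\min})$, then $w$ vanishes on $[0,T_*]\setminus(I+G)$. Since $E-G$ is closed and nowhere dense, we can choose $I$ so that $I+G$ does not meet $E$. Then \eqref{WaveObs} fails, and \eqref{Wave} is not exponentially stable for any lengths.
\end{remark}

\end{document}
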